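\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bo}{\boldsymbol{o}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{z}}

\title{A simple randomized algorithm for\\ $k$-submodular function maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-submodular function assigns values to partial labelings of a finite set
with $k$ labels. For unconstrained maximization of nonnegative, possibly
nonmonotone, $k$-submodular functions, Oshima obtained the approximation ratio
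$\frac{k^2+1}{2k^2+1}$ for $k\ge3$ and the ratio $\frac{\sqrt{17}-3}{2}$ for
$k=3$.

We give short proofs of both theorems. For general $k$ we run the usual
randomized greedy algorithm with label probabilities given by a single formula.
The analysis has two cases, each settled by a classical mean inequality. It
yields the larger ratio $\min\{\frac{7}{13},\frac{k}{2k-1}\}$, which is best
possible for $k\ge7$.
\end{abstract}

\noindent\textbf{Key words.} $k$-submodular function, randomized greedy
algorithm, approximation ratio

\smallskip
\noindent\textbf{AMS subject classifications.} 90C27, 68W25

\section{Introduction}

Let $V$ be a set of $n$ elements. Submodularity of $f:2^V\to\R$ means that
$f(X)+f(Y)\ge f(X\cap Y)+f(X\cup Y)$ for all $X,Y\subseteq V$. Such a function
can be minimized in polynomial time \cite{GLS}, but its maximum can only be
approximated. For nonnegative $f$ given by a value oracle, the randomized double
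greedy algorithm \cite{BFNS} attains half of the maximum in expectation, and any
larger constant fraction needs exponentially many queries \cite{FMV}.

Huber and Kolmogorov \cite{HK} studied an extension in which each element either
receives a label from $[k]=\{1,\dots,k\}$ or is left with the value $0$.

\begin{definition}\label{def}
For $\bx,\bz\in\{0,1,\dots,k\}^V$, let $(\bx\sqcap\bz)(e)$ be $\bx(e)$ if
$\bx(e)=\bz(e)$, and $0$ otherwise. Let $(\bx\sqcup\bz)(e)$ be $0$ if $\bx(e)$
and $\bz(e)$ are distinct and both nonzero, and $\max\{\bx(e),\bz(e)\}$
otherwise. A function $f:\{0,1,\dots,k\}^V\to\R$ is \emph{$k$-submodular} if,
for all $\bx$ and $\bz$,
\[
 f(\bx)+f(\bz)\ge f(\bx\sqcap\bz)+f(\bx\sqcup\bz).
\]
\end{definition}

We want to maximize a nonnegative $k$-submodular function given by a value
oracle. An algorithm has ratio $\rho$ if its output $\bs$ always satisfies
$\E[f(\bs)]\ge\rho\max f$. Ward and \v{Z}ivn\'y \cite{WZ} gave a deterministic
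algorithm with ratio $1/3$ and analyzed a randomized greedy algorithm. Iwata,
Tanigawa, and Yoshida \cite{ITY} changed its probabilities to obtain $1/2$ in
general and $\frac{k}{2k-1}$ for monotone functions. Oshima \cite{Osh} showed
that $1/2$ can be exceeded without monotonicity, with the ratios
$\frac{k^2+1}{2k^2+1}$ for $k\ge3$ and $\frac{\sqrt{17}-3}{2}$ for $k=3$.
Recently Aggarwal \cite{Agg} used continuous optimization to come arbitrarily
close to $\frac{\sqrt{17}-3}{2}$ for $k=3,4$ and to $\frac{k}{2k-1}$ for
$k\ge5$. Chen \cite[Theorem~1.1]{Chen} proved that, for fixed $k\ge2$ and
$\varepsilon>0$, the ratio $\frac{k}{2k-1}+\varepsilon$ needs exponentially many
queries, even for monotone functions.

Here we give short, self-contained proofs of Oshima's two theorems. For general
$k$, we choose a label whose marginal gain is $y_l>0$ with probability
$\max\{0,1-\lambda/y_l\}$, where $\lambda$ makes the probabilities sum to one.
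Half a page of analysis shows that this rule has ratio
\[
 \min\Bigl\{\frac{7}{13},\frac{k}{2k-1}\Bigr\}>\frac{k^2+1}{2k^2+1}
 \qquad(k\ge3).
\]
For $k\ge7$ it thus attains the threshold of \cite{Chen} exactly, with $O(nk)$
queries. For $k=4,5,6$ the ratios of \cite{Agg} are larger than ours. For $k=3$
we keep Oshima's distributions and choose between them by a linear test, which
removes the two-variable optimization from the proof.

Section~2 recalls the greedy framework and describes the earlier proofs.
Section~3 bounds the loss in one iteration and treats $k=3$. Section~4 proves the
main theorem for $k\ge3$; it does not depend on Section~3.2. Section~5 concludes.

\section{Preliminaries and previous work}

Throughout, $k\ge3$ and $f$ is nonnegative and $k$-submodular. Write
$\bx\preceq\bz$ if $\bz$ agrees with $\bx$ wherever $\bx$ is nonzero. If
$\bx(e)=0$, let $\bx_{e,i}$ be $\bx$ with the label $i$ given to $e$, and put
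$\Delta_{e,i}f(\bx)=f(\bx_{e,i})-f(\bx)$. Applying Definition~\ref{def} to the
pairs $(\bx_{e,i},\bz)$ and $(\bx_{e,i},\bx_{e,j})$ gives, respectively,
\begin{align}
 \Delta_{e,i}f(\bx)&\ge\Delta_{e,i}f(\bz)
   &&(\bx\preceq\bz,\ \bz(e)=0),\label{eq:os}\\
 \Delta_{e,i}f(\bx)+\Delta_{e,j}f(\bx)&\ge0
   &&(\bx(e)=0,\ i\ne j).\label{eq:pm}
\end{align}
These properties are known as orthant submodularity and pairwise monotonicity
\cite{WZ}.

\subsection{Algorithm framework}

Algorithm~\ref{alg} is the randomized greedy scheme of \cite{ITY,WZ}, with the
easy situation $y_2\le0$ set apart. It makes $O(nk)$ queries. Only the
distribution in line~\ref{line:p} remains to be specified.

\begin{algorithm}[ht]
\caption{Randomized greedy framework}\label{alg}
\begin{algorithmic}[1]
\State $\bs\gets\boldsymbol{0}$.
\For{each $e\in V$, in a fixed order}
  \State $y_l\gets\Delta_{e,l}f(\bs)$ for $l\in[k]$.
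  \State Rename the labels, for this iteration only, so that
         $y_1\ge\dots\ge y_k$.
  \If{$y_2\le0$}
    \State $p\gets(1,0,\dots,0)$.
  \Else
    \State Compute a probability distribution $p$ on $[k]$ from $y$.\label{line:p}
  \EndIf
  \State Draw $\bs(e)$ from $p$.
\EndFor
\State \Return $\bs$.
\end{algorithmic}
\end{algorithm}

Call $a\in\R^k$ \emph{admissible} for $y$ if
\begin{equation}\label{eq:adm}
 a_l\le y_l\quad(l\in[k]),\qquad a_j+a_l\ge0\quad(j\ne l).
\end{equation}
Define the \emph{gain} and the \emph{losses} by
\[
 G=\sum_{l=1}^k p_ly_l,\qquad L_i=a_i-\sum_{l=1}^k p_la_l\quad(i\in[k]).
\]
We say that $p$ is \emph{$c$-good} for $y$ if $L_i\le cG$ for every $i$ and every
admissible $a$. This is unaffected when $y$ is multiplied by a positive number.
The following lemma comes from \cite{ITY,WZ} and goes back to \cite{BFNS}. We
include its proof.

\begin{lemma}\label{lem:frame}
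Let $c\ge0$. If the distribution in line~\ref{line:p} is always $c$-good for $y$,
then Algorithm~\ref{alg} has ratio $\frac{1}{1+c}$.
\end{lemma}

\begin{proof}
The distribution used when $y_2\le0$ is also $c$-good. Indeed, \eqref{eq:adm}
gives $y_1+y_2\ge0$, so $G=y_1\ge0$. Moreover $L_1=0$, and for $i\ne1$ we have
$a_i\le y_i\le0$ and hence $L_i=a_i-a_1\le2a_i\le0$.

By \eqref{eq:pm}, an unlabeled element can always be labeled without decreasing
$f$. So there is a maximizer $\bo$ that labels every element. Let $\bs^{(t)}$ be
the solution after $t$ iterations. Let $\bo^{(t)}$ agree with $\bs^{(t)}$ on the
first $t$ elements and with $\bo$ on the others. Then $\bo^{(0)}=\bo$, and
$\bo^{(n)}$ is the output $\bs$.

Condition on $\bs^{(t-1)}$, and let $e$ be the $t$-th element. Let $\bu$ be
$\bo^{(t-1)}$ with the label of $e$ erased, and put $a_l=\Delta_{e,l}f(\bu)$.
Since $\bs^{(t-1)}\preceq\bu$, the vector $a$ is admissible by \eqref{eq:os} and
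\eqref{eq:pm}. Therefore
\[
 \E\bigl[f(\bo^{(t-1)})-f(\bo^{(t)})\bigr]=L_{\bo(e)}\le cG
 =c\,\E\bigl[f(\bs^{(t)})-f(\bs^{(t-1)})\bigr].
\]
Removing the conditioning and summing over $t$, we get
$f(\bo)-\E[f(\bs)]\le c\,(\E[f(\bs)]-f(\boldsymbol{0}))\le c\,\E[f(\bs)]$.
\end{proof}

\subsection{The earlier proofs for nonmonotone functions}

Oshima's proof for general $k$ \cite[Section~4]{Osh} also uses this framework.
When some $y_l$ is negative, it invokes the analysis of the monotone case in
\cite{ITY}. Otherwise a flowchart selects one of $k+1$ distributions. These are
analyzed in five cases, with a parameter that has to satisfy three nonlinear
inequalities. Aggarwal's proof \cite{Agg} is part of a theory of constrained
maximization. It runs gradient-based ascent for the multilinear extension,
certifies the update rule by polynomial inequalities, and rounds the result. We
use no result from either paper.

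\section{A randomized algorithm for $k=3$}

\subsection{A bound on the loss}

The next lemma holds for every $k\ge3$. It is a compact form of the estimates in
\cite[Section~3]{Osh}, and rests on the fact that an admissible vector has at
most one negative entry.

\begin{lemma}\label{lem:loss}
Let $p$ be a distribution on $[k]$, let $a$ be admissible for $y$, and let
$i\in[k]$. At least one of the following holds.
\begin{enumerate}
\item[\rm(i)] $L_i\le(1-p_i)y_i$.
\item[\rm(ii)] There is $j\ne i$ such that $d:=p_j-\sum_{l\ne i,j}p_l>0$ and
$L_i\le(1-p_i)y_i+d\,y_l$ for every $l\ne j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $L_i\le(1-p_i)y_i+R$, where $R=-\sum_{l\ne i}p_la_l$. If $R\le0$, then
(i) holds. Otherwise $a_j<0$ for some $j\ne i$. By \eqref{eq:adm},
$|a_j|\le a_l\le y_l$ for every $l\ne j$. Hence $0<R\le d\,|a_j|$, which gives
$d>0$ and $R\le d\,y_l$.
\end{proof}

\subsection{The algorithm for the case $k=3$}

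Put $\alpha=\frac{\sqrt{17}-3}{2}$ and $c=\frac{1+\alpha}{2}$. From
$\alpha^2+3\alpha=2$ we get
\begin{equation}\label{eq:alpha}
 \frac1c=1+\frac\alpha2,\qquad \frac1{1+\alpha}-\frac12=\frac\alpha4,\qquad
 \frac1{1+c}=\alpha .
\end{equation}
The two distributions in the next lemma are Oshima's \cite[Section~3.2]{Osh}.
The test that chooses between them is different.

\begin{lemma}\label{lem:three}
Let $y_1\ge y_2\ge y_3$ with $y_2>0$, and put $m=\max\{y_3,0\}$ and $S=y_1+y_2$.
Then the following distribution is $c$-good for $y$:
\begin{equation}\label{eq:p3}
 p=\begin{cases}
 \dfrac{(y_1+m,\ y_2+m,\ 0)}{S+2m}&\text{if }2m\le\alpha S,\\[3mm]
 \dfrac{(2y_1-y_2+y_3,\ y_2+y_3,\ y_2+y_3)}{2y_1+y_2+3y_3}
   &\text{if }2m>\alpha S.
 \end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Note that $p_1\ge p_2\ge p_3$. So $j\ne3$ in Lemma~\ref{lem:loss}(ii), and we may
take $l=3$ there. In either alternative of that lemma,
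\begin{align*}
 L_1&\le F_1:=(1-p_1)y_1+(p_2-p_3)m,\\
 L_2&\le F_2:=(1-p_2)y_2+(p_1-p_3)m,\\
 L_3&\le(1-p_3)m+(p_1-p_2)m=2p_1m\le F_2,
\end{align*}
where the last step uses $y_2\ge m$. It suffices to show $F_1=F_2\le cG$.

\emph{Case 1: $2m\le\alpha S$.} Here $G\ge S/2$, and the AM--GM inequality gives
\[
 F_1=F_2=\frac{(y_1+m)(y_2+m)}{S+2m}\le\frac{S+2m}{4}\le\frac{cS}{2}\le cG .
\]

\emph{Case 2: $2m>\alpha S$.} Scale so that $y=(1,\beta,\gamma)$. Then
$0<\gamma\le\beta\le1$ and $2\gamma>\alpha(1+\beta)$. With $D=2+\beta+3\gamma$,
substitution gives $F_1=F_2=2(\beta+\gamma)/D$ and
$G=(2-\beta+\gamma+(\beta+\gamma)^2)/D$. Hence
\[
 \frac{G}{F_1}=1+\frac\gamma2+(1-\beta)\Bigl(\frac1{\beta+\gamma}-\frac12\Bigr).
\]
If $\gamma\ge\alpha$, this is at least $1+\frac\alpha2$, because
$\beta+\gamma\le2$. If $\gamma<\alpha$, then $\beta+\gamma<1+\alpha$, so by
\eqref{eq:alpha} it is at least
$1+\frac{\alpha(1+\beta)}4+\frac{\alpha(1-\beta)}4=1+\frac\alpha2$. Thus
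$G/F_1\ge1/c$.
\end{proof}

Lemmas~\ref{lem:frame} and~\ref{lem:three}, with \eqref{eq:alpha}, give Oshima's
theorem for three labels.

\begin{theorem}
For $k=3$, Algorithm~\ref{alg} with the distribution \eqref{eq:p3} has ratio
$\frac{\sqrt{17}-3}{2}$.
\end{theorem}

\section{A randomized algorithm for $k\ge3$}

\subsection{Key lemma}

Both alternatives of Lemma~\ref{lem:loss} contain the term $(1-p_i)y_i$. We make
these terms equal on the support of $p$, and no larger elsewhere. Given
$y_1\ge\dots\ge y_k$ with $y_2>0$, set
\begin{equation}\label{eq:p}
 p_l=\begin{cases}1-\lambda/y_l&\text{if }y_l>\lambda,\\
 0&\text{otherwise,}\end{cases}
 \qquad\text{where}\quad
 \lambda=\max_{h:\,y_h>0}\ \frac{h-1}{1/y_1+\dots+1/y_h}>0 .
\end{equation}
This is a probability distribution: as the $y_l$ are sorted, $\sum_lp_l$ is the
largest of the partial sums $\sum_{l\le h}(1-\lambda/y_l)$ with $y_h>0$, and by
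the choice of $\lambda$ the largest one equals $1$. The same formula is known in
economics, where it gives the equilibrium winning probabilities in a lottery
contest with valuations $y_l$ \cite{HR}.

\begin{lemma}\label{lem:key}
For $k\ge3$, the distribution \eqref{eq:p} is $c$-good for $y$ with
$c=\max\{\frac67,\,1-\frac1k\}$.
\end{lemma}

\begin{proof}
Scale $y$ so that $\lambda=1$; this does not change $p$. For every $l$ we then
have $p_l<1$ and $(1-p_l)y_l\le1$, with equality if $p_l>0$. Therefore
\begin{equation}\label{eq:G}
 G=\sum_{l=1}^k\frac{p_l}{1-p_l}=\sum_{l=1}^k\frac1{1-p_l}-k
 \ge\frac{k^2}{k-1}-k=\frac{k}{k-1},
\end{equation}
by the inequality between the arithmetic and harmonic means. Fix $i$ and an
admissible $a$, and apply Lemma~\ref{lem:loss}.

In alternative (i), we have $L_i\le1\le(1-\frac1k)G$ by \eqref{eq:G}.

In alternative (ii), put $A=1-p_j$, $B=1-p_i$, and $C=p_i+p_j$. These numbers are
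positive, $A+B+C=2$, and $d=C-A$. Since $k\ge3$, there is a label $l\ne i,j$, and
it satisfies $y_l\le1/(1-p_l)\le1/C$. In the first sum in \eqref{eq:G}, the terms
other than $i$ and $j$ add up to at least $\sum_{l\ne i,j}p_l=1-C$. Hence
\[
 L_i\le1+\frac{C-A}{C}=2-\frac AC,\qquad
 G\ge\frac1A+\frac1B-1-C .
\]
Using $12(A+B+C)=24$, and then applying the AM--GM inequality to each bracket,
we obtain
\begin{align*}
 6G-7L_i
 &\ge\Bigl(\frac6B+12B\Bigr)+\Bigl(\frac3A+12A\Bigr)
     +\Bigl(\frac3A+\frac{7A}C+6C\Bigr)-44\\
 &\ge12\sqrt2+12+3\sqrt[3]{126}-44\\
 &>16.97+12+15.03-44=0 .
\end{align*}
So $L_i\le\frac67G$. As $G>0$, both alternatives give $L_i\le cG$.
\end{proof}

\subsection{The algorithm for general $k$}

We use \eqref{eq:p} in line~\ref{line:p} of Algorithm~\ref{alg}. An iteration
then takes $O(k\log k)$ arithmetic operations and comparisons.

\begin{theorem}\label{thm:main}
Let $k\ge3$, and let $f$ be a nonnegative $k$-submodular function, not
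necessarily monotone. The output $\bs$ of Algorithm~\ref{alg} with the
distribution \eqref{eq:p} satisfies
\[
 \E[f(\bs)]\ \ge\ \min\Bigl\{\frac7{13},\frac{k}{2k-1}\Bigr\}\max f
 \ \ge\ \frac{k^2+1}{2k^2+1}\max f .
\]
\end{theorem}

\begin{proof}
The first inequality follows from Lemmas~\ref{lem:frame} and~\ref{lem:key}. For
the second, $k\ge3$ gives $c=\max\{\frac67,1-\frac1k\}<1-\frac1{k^2+1}$, and so
$\frac1{1+c}>\frac{k^2+1}{2k^2+1}$.
\end{proof}

\section{Conclusion}

One distribution suffices to prove the ratio $\frac{k^2+1}{2k^2+1}$ for all
$k\ge3$, and a linear test between two distributions suffices to prove
$\frac{\sqrt{17}-3}{2}$ for $k=3$. For $k\ge7$ the first algorithm has ratio
$\frac{k}{2k-1}$, which is optimal by \cite{Chen}. We leave open whether the
ratios of \cite{Agg} for $k=4,5,6$ have equally short proofs.

\end{document}
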